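# Fencing Colors Apart

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two problems in which colors must be separated as cheaply as possible. In the *geometric multicut problem*, we are given colored polygons with $n$ corners in total, and we seek a shortest fence separating all polygons of different colors. In the *lattice labeling problem*, we assign one of $q$ labels to each site of an $N\times N\times N$ lattice, paying arbitrary site costs and one unit per violated bond. The latter includes Potts segmentation of volumes and minimizing frustration in the three-dimensional $\pm J$ spin glass.

We give deterministic polynomial time approximation schemes for both: for any number of colors in the first problem, and for any fixed $q$ in the second.

Abrahamsen, Giannopoulos, Löffler, and Rote showed that geometric multicut is NP-hard for three colors, gave an approximation ratio of about $1.73$, and asked whether ratio $1+\varepsilon$ can be achieved. Our first scheme answers their question. Both schemes grow out of the box argument in the paper *Fast Fencing*.

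## 1 Introduction

Suppose that we are given polygons in the plane, called *objects*, with pairwise disjoint interiors and $n$ corners in total. Each object has one of $k$ colors. A *coloring* divides the plane into finitely many polygonal regions and colors them so that every object gets its own color. Its *fence* consists of the boundaries along which different colors meet. The *geometric multicut problem* asks for a coloring with a shortest fence.

Abrahamsen, Giannopoulos, Löffler, and Rote [2] introduced this problem. They solved it in $O(n^4\log^3 n)$ time for $k=2$, proved it NP-hard for $k=3$, and gave a randomized $\frac43\cdot1.2965$-approximation for general $k$. They left open whether there is a polynomial time approximation scheme (PTAS). The second factor in their ratio comes from multiway cut in graphs [13]. Progress on that problem leaves the factor $\frac43$ in place, and to our knowledge no other approach has been found.

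We also consider fences made of unit squares in three dimensions. In the *lattice labeling problem*, we choose a label $f(x)\in\mathbb Z_q$ for every site $x\in\{1,\dots,N\}^3$. Giving label $a$ to $x$ costs $w_x(a)\ge0$. This cost may be infinite, as long as every site has some label of finite cost. If $y$ is obtained from $x$ by adding $1$ to one coordinate, then $xy$ is a *bond*, and the input gives it a *shift* $c_{xy}\in\mathbb Z_q$. The bond is *violated* if $f(y)\ne f(x)+c_{xy}$. We minimize the sum of the site costs plus the number of violated bonds.

### 1.1 Our Results

For geometric multicut, we compute a $(1+\varepsilon)$-approximation in time $(n/\varepsilon)^{O(1/\varepsilon^2)}$, whatever the number of colors (Theorem 1). This settles the question from [2].

For lattice labeling, we compute a $(1+\varepsilon)$-approximation in time $(N/\varepsilon)^{O(\varepsilon^{-2}\log q)}$ (Theorem 2). The best earlier guarantees that we know of are those for general graphs. They are $2$ when all shifts are zero [8, 11], and $O(\sqrt{\log N})$ when $q=2$ and there are no site costs [3].

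Both algorithms are deterministic. Input numbers are rational, and the time bounds omit a factor polynomial in the input length. Theorem 2 is polynomial only for fixed $q$. We make no claim about higher dimensions or about Euclidean surface area in three dimensions.

### 1.2 Applications

With zero shifts, lattice labeling is the Potts model used to segment volume images [8]. The site costs measure how well each label fits a voxel, and the violated bonds form the surface between the segments. Infinite site costs pin voxels to colors, which gives a voxel version of geometric multicut.

With $q=2$ and no site costs, the objective counts the frustrated bonds of a $\pm J$ spin glass. Cutting the lattice into cubes of constant size gives additive error $\varepsilon N^3$, which says little when few bonds are frustrated. Our error is relative to the minimum number of frustrated bonds.

### 1.3 Our Techniques

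Our starting point is the algorithm of Abrahamsen et al. [1] for enclosing points with $k$ curves. They observe that an optimal solution cannot spend more inside a box than the perimeter of the box, because the boundary of the box could serve as a fence instead. By averaging, some separator of the box is crossed by only a few edges, and dynamic programming over boxes then finds the optimum.

With colors, fencing off a box does not dispose of the objects inside it. The exchange only bounds the cost in the box by the perimeter *plus* the optimum of the box on its own. We therefore work upwards through a hierarchy of boxes. When the optimum of a box exceeds roughly $1/\varepsilon$ times its perimeter, we can afford the fence, so we store a solution for the box and erase its contents. In every instance that we actually solve, the bound of [1] then holds with a larger constant.

**Approach for the geometric multicut problem.** We lay a fine grid over the objects and let each cell choose a colored triangulation. A small surcharge per diagonal ensures that a cheap column of cells has few color changes. The box argument then gives separators with $O(1/\varepsilon^2)$ changes, which we guess exactly.

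**Approach for the lattice labeling problem.** In three dimensions, the box argument gives a separator of side $s$ on which the solution leaves curves of total length $O(s/\varepsilon)$. These are too complex to guess. We can afford to round them at resolution $\varepsilon s/\log N$, but scattered small curves would still need too many bits. We show that small curves can be ignored, since their error decreases geometrically with the size of the box. The large curves are connected, so a quadtree describes them with $O(\log N)$ bits for fixed $\varepsilon$ and $q$. To deal with shifts, we describe the optimum relative to the best solution found so far, and iterate.

### 1.4 Related Work

Separators crossed by few pieces of an optimal solution were used before [1] by Gibson et al. [10] for the sum of radii. The schemes of Arora [4] and Mitchell [12] for the traveling salesman problem also pay for parts of a cut in order to simplify a subproblem. Our erasing step follows the removal of dense balls by Bartal, Gottlieb, and Krauthgamer [6]. Repeatedly improving a reference solution is inspired by the bootstrapping of Bateni, Demaine, Hajiaghayi, and Marx [14].

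Multiway cut is APX-hard in general graphs [9]. Bateni, Hajiaghayi, Klein, and Mathieu [7] gave a PTAS for planar graphs with one terminal per color. It does not cover geometric multicut, since identifying all objects of one color destroys planarity.

Barahona [5] proved that ground states of three-dimensional spin glasses are NP-hard to find. Lattice labeling is NP-hard for $q=2$ as well. By pinning sites and cancelling their influence with site costs, we can leave any induced subgraph of the lattice, and in particular a subdivision of any cubic graph. Shifts then encode its maximum cut. In general graphs, minimizing frustration includes Min-UnCut, for which a recent preprint proves hardness of every constant ratio [15].

## 2 Tilings and Boxes

This section contains what the two algorithms have in common. Throughout, $d\in\{2,3\}$, the number $1/\varepsilon$ is a sufficiently large integer, and $M:=6/\varepsilon$. All hidden constants are absolute. It suffices to obtain ratio $1+O(\varepsilon)$.

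### 2.1 Preliminaries

We divide $[0,N]^d$ into unit *cells*. The common side of two adjacent cells is a *facet*. A *box* is an axis-parallel box that is a union of cells, and its *size* is the length of its longest side.

In a *tiling instance*, every cell has a finite nonempty set of *tiles*. A tile has a nonnegative cost and *shows* a value on each facet of its cell. The values on a facet belong to a metric space of diameter at most $1$. A *tiling* of a box $B$ chooses one tile in each cell of $B$. The *mismatch* of a facet is the distance between the two values shown on it. The cost of the tiling is the sum of its tile costs and of the mismatches between cells of $B$. We write $\operatorname{opt}(B)$ for the minimum cost.

We define *blocks* recursively. The box $[0,N]^d$ is a block. A block with more than one cell is divided into its *children* by halving, as evenly as possible, every side of length at least $2$. Side lengths at the same depth differ by at most $1$, which gives the following.

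**Observation 1.** A block of size $s$ has all sides at least $s/2$ and has at most $6s^{d-1}$ facets on its boundary. If a block $Q$ has more than one cell, then its part in any cube of side $t\ge1$ is covered by $O(1)$ blocks of size $O(t)$ properly contained in $Q$.

In both applications we can *erase* a block $Q$. This operation changes the tiles of the cells of $Q$ only, and afterwards we know a tiling of $Q$ of cost $0$.

### 2.2 Structural Results

A block $Q$ is *sparse* if, for every block $Q'\subsetneq Q$ of size $s$, we are given a tiling of $Q'$ of cost at most $Ms^{d-1}$. We call this tiling the *witness* of $Q'$.

Fix a tiling of $Q$. The *load* of a set $X$ of cells is the cost of their tiles plus the mismatches of all facets between a cell of $X$ and any other cell of $Q$. The tiling is *light* if every block $Q'\subsetneq Q$ of size $s$ has load less than $(M+7)s^{d-1}$.

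The next lemma is our version of the box bound from [1].

**Lemma 1.** *Let $Q$ be a sparse block with more than one cell.*

*(i) If a tiling of $Q$ is not light, we can efficiently lower its cost by at least $1$. In particular, optimal tilings are light.*

*(ii) In a light tiling, the cells in any cube of side $t\ge1$ have load $O(Mt^{d-1})$.*

*Proof.* If a block $Q'$ of size $s$ violates the definition, overwrite its tiles by its witness. At worst, every facet on the boundary of $Q'$ now has mismatch $1$, so the load of $Q'$ is at most $(M+6)s^{d-1}$. Nothing outside this load has changed, and (i) follows. Part (ii) follows from Observation 1, as load is subadditive. ∎

### 2.3 Partitioning into Sparse Instances

**Lemma 2.** *Suppose that we can find a $(1+O(\varepsilon))$-approximate tiling of any sparse block. Then $O(N^d)$ such computations give a $(1+O(\varepsilon))$-approximate tiling of any instance.*

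*Proof.* We visit the blocks so that children precede their parents. On reaching a block $Q$ of size $s$, we compute an approximate tiling of $Q$ in the current instance. If $Q$ is the whole grid, we stop. Otherwise, if the tiling costs at most $Ms^{d-1}$, it becomes the witness of $Q$. If it costs more, we record it and erase $Q$. The tiling of cost $0$ then supplies witnesses for $Q$ and all blocks inside it.

Every block visited earlier lies in $Q$ or shares no cell with $Q$. Hence all witnesses stay valid, and each block is sparse when we reach it. At the end, we undo the erasures in reverse order, each time overwriting the block with its recorded tiling.

Let $Q_1,\dots,Q_m$ be the erased blocks. Let $s_i$ be the size of $Q_i$, let $a_i$ be the cost of its recorded tiling, and let $o_i$ be its optimum just before the erasure. Put $\varphi_i:=6s_i^{d-1}\le\varepsilon a_i$. Let $a_0$ and $o_0$ be the computed and optimal costs of the final instance. Write $A:=\sum_{i\ge0}a_i$ and $\Phi:=\sum_{i\ge1}\varphi_i\le\varepsilon A$.

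Undoing the $i$th erasure adds at most $a_i+\varphi_i$ to the cost. The output therefore costs at most $A+\Phi$.

On the other hand, the $i$th erasure lowers the optimum of the whole grid by at least $o_i-\varphi_i$. Indeed, overwriting $Q_i$ in an optimal tiling by the tiling of cost $0$ saves at least $o_i$ inside $Q_i$ and loses at most $\varphi_i$ on its boundary. If $o$ is the original optimum, then $\sum_{i\ge0}o_i\le o+\Phi$. Consequently,
$$A\le(1+O(\varepsilon))(o+\varepsilon A),$$
and so $A+\Phi\le(1+O(\varepsilon))\,o$. ∎

### 2.4 Dynamic Programming Algorithm

Let $B$ be a box of size $s\ge2$, and fix one of its longest sides. A *separator* of $B$ is a cross-section perpendicular to this side, at an integer offset in $[s/3,2s/3]$. There are at least $s/6$ separators. The *lower cells* of a separator are the cells of $B$ adjacent to it on the side of smaller coordinate.

A *splitting* of a block $Q$ divides $Q$ recursively by separators until only cells remain. The *boxes of the splitting* are all boxes that occur in this recursion.

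**Observation 2.** For every $t\ge1$, a cube of side $O(t)$ meets only $O(1)$ boxes of a splitting whose size is in $[t,2t)$.

*Proof.* By induction, every side of a box is at least a third of its size. After $d$ consecutive splits, the size has shrunk to at most $2/3$ of its value. So each cell is in at most $2d$ of the boxes in question, and each of them has volume at least $(t/3)^d$. Now compare volumes. ∎

A *template* for a separator assigns a value to each of its facets. We will give every possible separator a list of templates. A *plan* is a splitting together with a listed template for each separator used. Every facet inside $Q$ lies on exactly one of these separators, so the plan prescribes a value for it.

For a tiling $f$ and a separator $\sigma$ of the plan, the *error* on $\sigma$ is the sum, over its facets, of the distance from the prescribed value to the value that $f$ shows from the lower cell.

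**Lemma 3.** *Suppose that each list has at most $T$ templates. Suppose also that, for any cell, we can find in polynomial time a tile minimizing its cost plus its distances to prescribed values. Then in time $(NT)^{O(1)}$, times a polynomial, we can find a tiling of $Q$ whose cost is at most*
$$\operatorname{cost}(f)+2\cdot(\text{total error of the plan for }f)$$
*for every tiling $f$ and every plan.*

*Proof.* Given a plan, let each cell choose a tile minimizing its cost plus its distances to the prescribed values. Call the sum of these minima the *price* of the plan. By the triangle inequality, the chosen tiles form a tiling of cost at most the price.

Consider a facet on which $f$ shows $a$ from the lower cell and $b$ from the other cell, and on which the plan prescribes $t$. Then
$$\operatorname{dist}(a,t)+\operatorname{dist}(b,t)\le\operatorname{dist}(a,b)+2\operatorname{dist}(a,t).$$
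Hence the price is at most the bound in the statement.

It remains to find a plan of minimum price. A subproblem consists of a box and, for each of its at most six sides not on $\partial Q$, the separator containing that side and its template. There are $(NT)^{O(1)}$ subproblems. For a single cell, we find the best tile. For a larger box, we try all separators and all their templates, and add the values of the two resulting subproblems. ∎

## 3 The Geometric Multicut Problem

### 3.1 Preliminaries

We may assume that at least two colors occur and that $k\le n$. We use the following published result.

**Lemma 4** ([2]). *An optimal coloring exists. Its fence is a finite plane straight-line graph that avoids the interiors of the objects, and each vertex is a corner of an object or has degree three.*

Fix such a fence $F^*$, and let $\mathrm{OPT}$ be its length.

**Observation 3.** Every face of $F^*$ contains an object. The graph $F^*$ has at most $3n$ vertices and $4n$ edges.

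*Proof.* A face without objects could take the color of a neighbor, which would shorten the fence. Hence there are at most $n$ faces. By Euler's formula, the number of edges exceeds the number of vertices by at most $n$. All degrees are at least two, so at most $2n$ vertices have degree three or more. The other vertices are corners. ∎

We guess the color $c_0$ of the unbounded face. The algorithm tries every color and returns the best result.

Let $R$ be the longest side of the bounding box of any object whose color is not $c_0$. A bounded face has diameter at most $\mathrm{OPT}$, and fencing each such object along its own boundary is feasible. Thus $R\le\mathrm{OPT}\le2nR$. We scale so that $R=n^2/\varepsilon$.

Choose one corner of each object whose color is not $c_0$. Around it, place a square with integer corners and side $O(nR)$ that contains its $(2nR+1)$-neighborhood. As long as two of the rectangles intersect, replace them by their common bounding box. We call the resulting rectangles *windows*.

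The windows are disjoint and have sides $O(n^2R)$. By Observation 3, every face of $F^*$ whose color is not $c_0$ lies strictly inside a window. We treat each window separately, and use color $c_0$ everywhere else.

### 3.2 Tiles

We place a window in the interior of a square grid of side $N=O(n^4/\varepsilon)$. The *portals* on a grid line are the points whose coordinate along the line is a multiple of $\varepsilon$, and the points where it meets an object edge not contained in it.

The values on a facet are colorings of that unit segment which change only at portals. The distance between two values is the length of the set where they differ. A cell inside the window has two kinds of tiles.

- A *triangulated tile* is a triangulation of the cell whose vertices are the portals on its boundary, with a color for each triangle. No triangle may overlap the interior of an object of another color. The tile shows the colors of its triangles. Each diagonal of length $\lambda$ between different colors costs $\varepsilon(\lceil\lambda/\varepsilon\rceil+1)$, which lies between $\lambda+\varepsilon$ and $\lambda+2\varepsilon$.
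- The *walled tile* costs $2n+4$ and shows $c_0$ on all sides. It stands for giving the objects their colors and giving color $c_0$ to the rest of the cell.

A cell outside the window has a single tile, which costs $0$ and shows $c_0$ on all sides. To erase a block, we give each of its cells only this tile.

The minimization required in Lemma 3 is the usual dynamic program for triangulating a convex polygon. A subproblem is a diagonal together with the color of the triangle on one side of it. We guess the third vertex and the color of the triangle on the other side. Diagonal costs and distances to prescribed values are both additive over edges, so this takes polynomial time. We then compare the result with the walled tile.

### 3.3 Structural Properties

We first show that tilings capture the problem.

**Lemma 5.** *Tilings for all windows give a coloring whose fence is no longer than their total cost. If $c_0$ is guessed correctly, there are tilings of total cost $(1+O(\varepsilon))\,\mathrm{OPT}$.*

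*Proof.* The fence in a triangulated tile is paid for by its diagonals. In a walled tile, the object edges have length at most $\sqrt2\,n$, and the remaining cost pays for the boundary of the cell. Mismatches pay for the rest of the fence, including any part on the boundary of a window. This proves the first claim.

For the second claim, we replace the optimal coloring by a tile in each cell $Z$ of a window. The *charge* of $Z$ is the cost of this tile plus the length of the part of $\partial Z$ on which it shows a different color than before. By the triangle inequality, the tilings cost at most the sum of all charges plus the length of $F^*$ on grid lines.

At most $4n$ cells contain an object corner or a vertex of $F^*$ in their interior. We give them the walled tile, for a total charge of $O(n^2)$.

In any other cell $Z$, the fence consists of noncrossing chords. They divide $Z$ into convex pieces, each of one color. Move every chord endpoint clockwise along $\partial Z$ to the first portal at or after it. Each endpoint moves by at most $\varepsilon$, and the cyclic order is weakly preserved. The moved chords therefore do not cross, although some pieces may collapse. We triangulate the surviving pieces and keep their colors.

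This is a valid tile. The part of an object in $Z$ consists of convex polygons whose vertices are portals on $\partial Z$. Each polygon lay in one piece, and since portals do not move, it stays in that piece.

Every diagonal between different colors is a moved chord. The color shown on $\partial Z$ changes only on the arcs swept by the endpoints, and along moved chords that now lie in $\partial Z$. Hence a chord of length $\lambda$ accounts for a charge of at most $\lambda+6\varepsilon$.

An edge of $F^*$ of length $\lambda$ passes through at most $2\lambda+3$ cells. So there are at most $2\,\mathrm{OPT}+12n$ chords, and the total cost is at most
$$\mathrm{OPT}+6\varepsilon(2\,\mathrm{OPT}+12n)+O(n^2).$$
The claim follows from $\mathrm{OPT}\ge R=n^2/\varepsilon$. ∎

**Lemma 6.** *Let $f$ be an optimal tiling of a sparse block $Q$. Every box $B\subseteq Q$ of size $s\ge2$ has a separator on which the coloring shown by the lower cells changes only $O(1/\varepsilon^2)$ times.*

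*Proof.* By Lemma 1, the load of $B$ is $O(Ms)$. There are at least $s/6$ separators, and their sets of lower cells are disjoint. Each tile or facet contributes to the load of at most two of these sets. So one of the sets has load $O(M)$, and we consider its separator.

A change in the interior of a facet occurs at an endpoint of a diagonal between different colors. Such a diagonal costs at least $\varepsilon$ and has two endpoints.

Consider next a change at the point where two consecutive lower cells meet. If one of their tiles has a diagonal between different colors, we charge the change to that tile. The tile costs at least $\varepsilon$ and is charged at most twice. Otherwise each of the two tiles shows a single color on all its sides. These colors differ, so the facet between the two cells has mismatch $1$.

In total there are $O(M/\varepsilon)=O(1/\varepsilon^2)$ changes. ∎

### 3.4 Run-time Analysis

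As templates for a separator, we list all colorings that change only at portals and at most as often as Lemma 6 allows. A separator has $O(N/\varepsilon+n)$ portals, so $T=(n/\varepsilon)^{O(1/\varepsilon^2)}$.

Applying Lemma 6 recursively gives a plan with error $0$ for an optimal tiling. Lemma 3 thus solves every sparse block *exactly*. Lemma 2 extends this to a $(1+O(\varepsilon))$-approximation for each window, and Lemma 5 turns the tilings into a coloring. There are at most $n$ choices of $c_0$, with at most $n$ windows each. Rescaling $\varepsilon$ gives our first result.

**Theorem 1** (The geometric multicut problem). *Given $0<\varepsilon<1/2$ and colored polygons with disjoint interiors and $n$ corners in total, a deterministic algorithm finds a fence of length at most $(1+\varepsilon)\,\mathrm{OPT}$ in time $(n/\varepsilon)^{O(1/\varepsilon^2)}$, times a polynomial in the input length. The number of colors is unrestricted.*

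## 4 The Lattice Labeling Problem

### 4.1 Preliminaries

We identify sites with cells and bonds with facets. The tiles of a cell $x$ are its labels of finite cost. On the facet of a bond $xy$, the cell $x$ shows $f(x)+c_{xy}$ and the cell $y$ shows $f(y)$. Distinct values are at distance $1$. The cost of a tiling is then the objective of the problem. To erase a block, we set all its site costs, and the shifts of all bonds inside it, to zero.

Let $Q$ be a sparse block with more than one cell, and let $g$ be a known light tiling of $Q$. Put $K:=\lceil\varepsilon^{-1}\log_2(N/\varepsilon)\rceil$.

We view a separator $\sigma$ as a rectangle of *pixels*, one for each lower cell. Its *root square* is the smallest square that contains $\sigma$, shares its lower left corner, and has a power of two as side length. A *pattern* is a quadtree subdivision of the root square, with leaves no smaller than a pixel, together with an element of $\mathbb Z_q$ for each leaf. It defines a function $v$ on the pixels. The corresponding template consists of the values that the lower cells would show if they had the labels $g+v$.

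We list the templates of all patterns with at most $\Lambda$ leaves. Here $\Lambda=O(MK)$, with the constant determined by Lemma 9. The main structural property is the following.

**Lemma 7.** *For an optimal tiling $f$ of $Q$, there is a plan with total error $O(\varepsilon)\cdot(\operatorname{cost}(f)+\operatorname{cost}(g))$.*

We prove it after two preparatory lemmas.

### 4.2 Structural Properties

Let $u:=f-g$, and let $D$ be the set of facets inside $Q$ across which $u$ changes. Each facet of $D$ is violated by $f$ or by $g$. Thus
$$|D|\le\operatorname{cost}(f)+\operatorname{cost}(g).\tag{1}$$
Both tilings are light, so by Lemma 1 every cube of side $t\ge1$ contains $O(Mt^2)$ facets of $D$.

A *layer* is an axis-parallel slab of $Q$ that is one cell thick. We view it as a rectangle of pixels. A *seam* is a closed unit segment between two adjacent pixels with different values of $u$. A *strand* is a connected component of the union of the seams in a layer.

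For a strand $\gamma$, we write $|\gamma|$ for its number of seams and $\operatorname{rect}(\gamma)$ for its bounding rectangle. Both sides of $\operatorname{rect}(\gamma)$ have length at most $|\gamma|$. Every facet of $D$ is a seam in exactly two layers, so summing over all layers gives
$$\sum_\gamma|\gamma|=2|D|.\tag{2}$$

**Lemma 8.** *Let $\Pi$ be a layer, and let $\mathcal S$ be a set of its strands, each with fewer seams than the length of the shortest side of $\Pi$. Let $P$ be a closed grid square that meets no strand outside $\mathcal S$. Then $u$ is constant on those pixels of $P\cap\Pi$ that lie in no $\operatorname{rect}(\gamma)$ with $\gamma\in\mathcal S$.*

*Proof.* For a strand $\gamma$ and adjacent pixels $x,y$, put $\delta_\gamma(x,y):=u(y)-u(x)$ if a seam of $\gamma$ lies between them, and $\delta_\gamma(x,y):=0$ otherwise.

All seams at one grid point belong to the same strand. Hence $\delta_\gamma$ sums to zero around the four pixels at every interior grid point. These 4-cycles generate all cycles in the adjacency graph of the pixels. So there is a function $u_\gamma$ on the pixels with $u_\gamma(y)-u_\gamma(x)=\delta_\gamma(x,y)$. The function $u-\sum_\gamma u_\gamma$ is constant, and $u_\gamma$ is constant on each connected component of $\Pi\setminus\gamma$.

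If $\gamma\notin\mathcal S$, then $u_\gamma$ is constant on the rectangle $P\cap\Pi$. If $\gamma\in\mathcal S$, then $\operatorname{rect}(\gamma)$ spans neither the width nor the height of $\Pi$. Thus $\Pi\setminus\operatorname{rect}(\gamma)$ is connected, and $u_\gamma$ is constant on it. Summing over all strands proves the lemma. ∎

For a box $B\subseteq Q$ of size $s$, let $D(B)$ be the set of facets of $D$ within $\ell_\infty$-distance $4s$ of $B$. A strand is *small* for $B$ if $|\gamma|\le\varepsilon s$, and *large* otherwise. Let $\Gamma(B)$ be the set of small strands, in all layers, whose bounding rectangles meet $B$.

**Lemma 9.** *Every box $B$ of size $s\ge2$ in a splitting has a separator and a pattern with $O(MK)$ leaves whose template has error*
$$O\Bigl(\frac{|D(B)|}{K}+\frac1s\sum_{\gamma\in\Gamma(B)}|\gamma|^2\Bigr).$$

*Proof.* The lower cells of the at least $s/6$ separators lie in distinct parallel layers. For such a layer, let $\ell$ be its number of seams that come from $D(B)$. Let $z$ be the sum of $|\gamma|^2$ over its strands in $\Gamma(B)$.

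At most a third of the layers exceed three times the average of $\ell$, and the same holds for $z$. We can therefore choose a separator $\sigma$ whose layer satisfies
$$\ell\le\frac{18|D(B)|}{s}=O(Ms),\qquad z\le\frac{18}{s}\sum_{\gamma\in\Gamma(B)}|\gamma|^2.\tag{3}$$

Let $h$ be the largest power of two that is at most $\max\{1,s/K\}$, so that $h\ge s/(2K)$. Starting from the root square of $\sigma$, we subdivide every square that has side greater than $h$ and meets a large strand of the layer.

We first bound the size of this quadtree. Suppose that a square $P$ of side $t$ meets a large strand, and let $3P$ be the concentric square of side $3t$. Either the strand stays in $3P$, or it connects $P$ to the boundary of $3P$. In both cases, $3P$ contains at least $\min\{t,\varepsilon s\}$ seams.

The root square has side less than $2s$, so all these seams are counted in $\ell$. Each seam lies in $O(1)$ of the squares $3P$ for a given $t$. Hence
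$$\#\{\text{squares of side }t\text{ meeting a large strand}\}=O\Bigl(\frac{\ell}{\min\{t,\varepsilon s\}}\Bigr).\tag{4}$$
Summing over the powers of two $t$ with $h<t<2s$, the number of subdivided squares is
$$O\Bigl(\frac\ell h+\frac{\ell\log(1/\varepsilon)}{\varepsilon s}\Bigr)=O\Bigl(\frac{\ell K}{s}\Bigr)=O(MK).$$

We now choose the values of the leaves. The error of the template is the number of pixels of $\sigma$ on which $v\ne u$.

Consider first a leaf that meets no large strand. By Observation 1, every side of $Q$ is at least $s/2>\varepsilon s$, so Lemma 8 applies with $\mathcal S$ the set of small strands. It gives a value that agrees with $u$ outside their bounding rectangles. All such leaves together have at most $z$ wrong pixels in $\sigma$.

Every other leaf has side $h$. If $h=1$, we give it the correct value. If $h>1$, then $h\le s/K\le\varepsilon s$. By (4), these leaves contain $O(\ell/h)\cdot h^2=O(\ell s/K)$ pixels in total, and we give them arbitrary values.

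The error is thus $O(\ell s/K)+z$, and the lemma follows from (3). ∎

*Proof of Lemma 7.* Apply Lemma 9 recursively to obtain a plan. We sum the errors, grouping the boxes by size into $O(\log N)$ classes $[t,2t)$, where $t$ is a power of two.

By Observation 2, each facet belongs to $D(B)$ for $O(1)$ boxes $B$ of each class. The first terms therefore sum to $O(|D|\log N/K)=O(\varepsilon|D|)$.

A strand $\gamma$ belongs to $\Gamma(B)$ only in classes with $2t>|\gamma|/\varepsilon$. In such a class, $\operatorname{rect}(\gamma)$ fits in a cube of side $O(t)$, so it meets $O(1)$ boxes. The contribution of $\gamma$ to the second terms is therefore
$$\sum_{t>|\gamma|/(2\varepsilon)}O\bigl(|\gamma|^2/t\bigr)=O(\varepsilon|\gamma|).$$
By (2), these contributions sum to $O(\varepsilon|D|)$. The lemma follows from (1). ∎

### 4.3 Run-time Analysis

There are $2^{O(\Lambda)}$ quadtrees with at most $\Lambda$ leaves. Each list of templates therefore has size
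$$T=(2q)^{O(\Lambda)}=(N/\varepsilon)^{O(\varepsilon^{-2}\log q)}.$$
The lists depend on $g$ but not on $f$. By Lemmas 3 and 7, there is an absolute constant $C$ such that, from any light tiling $g$, we can compute a tiling of cost at most
$$(1+C\varepsilon)\operatorname{opt}(Q)+C\varepsilon\operatorname{cost}(g).\tag{5}$$

We start with the union of the witnesses of the children of $Q$, which costs $O(MN^2)$. In each round, we first make the current tiling light by repeated use of Lemma 1(i). We then replace it by the tiling from (5).

We may assume that $C\varepsilon\le1/2$. The cost then stays $O(MN^2)$, so each round uses Lemma 1(i) at most $O(MN^2)$ times. After $O(\log(N/\varepsilon))$ rounds, the cost is at most
$$\frac{1+C\varepsilon}{1-C\varepsilon}\operatorname{opt}(Q)+\varepsilon.$$

If $\operatorname{opt}(Q)\ge1$, this is a $(1+O(\varepsilon))$-approximation. Otherwise an optimal tiling violates no bond and is determined by the label of one cell. We try these $q$ tilings as well, and return the best tiling found. A block with a single cell is solved directly.

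We can thus approximate every sparse block. Applying Lemma 2 and rescaling $\varepsilon$ gives our second result.

**Theorem 2** (The lattice labeling problem). *Given $0<\varepsilon<1/2$ and an $N\times N\times N$ lattice with $q\ge2$ labels, arbitrary nonnegative site costs, and arbitrary shifts, a deterministic algorithm finds a labeling of cost at most $1+\varepsilon$ times the minimum. It runs in time $(N/\varepsilon)^{O(\varepsilon^{-2}\log q)}$, times a polynomial in the input length.*
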